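\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\title{Chaos from heterogeneous delays in strongly coupled neuronal networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the mean-field theory of neuronal networks, random delays are replaced by their distribution, and dispersing them tends to stabilize the activity. We show that this description breaks down at a precise coupling strength, where dispersion has the opposite effect. We consider $N$ firing-rate neurons with independent random delays, total coupling $J$, and a dissipative mean interaction. The equation with distributed delays remains valid for all $J=o(\sqrt N)$. For $J\sim g\sqrt N$, the network converges to a different limit, driven by a self-consistent Gaussian field. The delays alone generate this field, even if all synaptic weights are equal. The limit has a sharp transition at an explicit value $g_c$. Without noise, activity dies out for $g<g_c$, while for every $g>g_c$ there is an ergodic stationary solution with a positive Lyapunov exponent. For equal weights, $g_c$ does not depend on the mean delay and decreases as the delays are spread out.
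\end{abstract}

\section*{Introduction}

Cortical synapses differ in their strength and in the time a signal needs to reach them. Both features are fixed on the time scale of the activity, so both are forms of quenched disorder. Yet they play very different roles in the theory of large networks. Random strengths are the classical source of irregular activity. Random delays are usually averaged out.

The averaging was justified by Touboul~\cite{T12}. When each synapse has strength of order $1/N$, the network converges to a McKean--Vlasov equation in which the law of the delays appears as a memory kernel. Weights correlated with the delays were included in~\cite{QT15}. In such equations, spreading the delays tends to suppress oscillations~\cite{T12}, and some delay laws keep an inhibitory network stable at every coupling strength~\cite{OS}. Random delays also suppress chaos in coupled maps~\cite{MM}.

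Random weights of order $N^{-1/2}$ lead to another picture. Sompolinsky, Crisanti and Sommers~\cite{SCS} predicted a limit driven by a Gaussian field, with a transition to chaos. Limit theorems of this kind were proved for Gaussian weights~\cite{BG,CT}, and later for more general laws~\cite{DLZ,T26}. Adaptation and synaptic filtering can make the chaos oscillatory~\cite{MGS,BO}; there the stationary state is found by numerical iteration. Oscillatory states also arise when a common delay is combined with random weights~\cite{BLO}. The scaling $N^{-1/2}$ has experimental support~\cite{BR}, and it underlies the theory of balanced networks~\cite{VS,KS}, whose rigorous analysis is recent~\cite{MV,QT25}. In this literature the Gaussian field comes from randomness in the weights or in the graph.

We ask whether heterogeneous delays have a macroscopic effect that the averaged equation misses. The sharpest test is a fully connected network in which all weights are equal, there is no noise, and only the delays are random.

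The answer depends on the total coupling $J$. We prove that the averaged equation is correct for $J=o(\sqrt N)$, and that for $J\sim g\sqrt N$ the delays produce a Gaussian field of order one (Theorem~\ref{thm:conv}). For equal weights and delays of law $\eta$, the new limit has a transition at
\[
\frac1{g_c^2}=\max_{\omega\in\R}\frac{1-\left|\int e^{-i\omega r}\eta(dr)\right|^2}{1+\omega^2}
\]
(Theorem~\ref{thm:transition}). For every $g>g_c$ it has an ergodic stationary solution with a positive Lyapunov exponent (Theorem~\ref{thm:chaos}). All this occurs in networks whose averaged equation is stable for every $J$. The theorems cover general bounded random synaptic kernels, and so include random weights as well. To our knowledge, this is the first limit theorem in which the delays are the source of the Gaussian field.

The convergence proof combines a version of the cavity method~\cite{MPV} with a passivity argument in the spirit of Popov~\cite{Pop}, which controls the diverging mean interaction. The stationary solution cannot be obtained from the mechanical analogy of~\cite{SCS}, because its covariance solves a nonlocal equation. We construct it as a limit of damped solutions and exclude a discrete spectrum by a rigidity argument.

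\section{Setting of the problem}

A synapse is a finite signed measure $A$ on $[0,\tau]$. For instance, a synapse with weight $w$ and delay $D$ is $w\delta_D$. We write
\[
(A*f)(t)=\int f(t-r)\,A(dr),\qquad \hat A(z)=\int e^{-zr}A(dr),\qquad \hat f(z)=\int e^{-zt}f(t)\,dt .
\]
The potentials of the $N$ neurons satisfy, for $t>0$,
\begin{equation}\label{eq:net}
dX^i_t=\Big(-X^i_t+\frac{J_N}{N}\sum_{j=1}^N \big(A_{ij}*S(X^j)\big)(t)\Big)dt+\lambda\,dW^i_t .
\end{equation}
The $W^i$ are independent Brownian motions, and $\lambda\ge0$ may be zero. The coupling satisfies $J_N\geq0$ and
\[
g_N:=J_N/\sqrt N\longrightarrow g\in[0,\infty).
\]
This is the firing-rate model of~\cite[Section 4]{T12}, with a centered sigmoid, no external input and no synaptic noise, but with a coupling that may diverge. We make the following assumptions.
\begin{itemize}
\item[(H1)] $S$ is odd and of class $C^3$. It is bounded, as are its first three derivatives, and $0<S'\le S'(0)=1$.
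\item[(H2)] The $A_{ij}$ are independent copies of a random measure $A$ with total variation at most $L$.
\item[(H3)] The mean synapse $\nu=\E A$ is dissipative: $\Re\hat\nu(i\omega)\le0$ for all $\omega\in\R$.
\item[(H4)] The initial histories on $[-\tau,0]$ are independent copies of a continuous centered Gaussian process $\zeta$ with $\E(\zeta_t-\zeta_s)^2\le C|t-s|$. Histories, synapses and Brownian motions are mutually independent.
\end{itemize}
Equation~\eqref{eq:net} has Lipschitz coefficients, hence a unique strong solution. The two main examples have equal weights and a random delay $D$ of law $\eta$:
\begin{itemize}
\item[(E1)] $A=-\delta_D$ with $\Re\hat\eta(i\omega)\ge0$, a purely inhibitory network;
\item[(E2)] $A=\delta_D-\kappa\delta_0$ with $\kappa\ge1$ and \emph{arbitrary} $\eta$, that is, delayed excitation checked by fast inhibition.
\end{itemize}
Centered random weights, for which $\nu=0$, are also allowed.

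We extend each history $\zeta^i$ to positive times by $d\zeta^i=-\zeta^i dt+\lambda\,dW^i$. Thus $\zeta^i$ is the trajectory of an isolated neuron. The averaged equation of~\cite{T12} reads
\begin{equation}\label{eq:avg}
dX_t=\big(-X_t+J\,(\nu*\E S(X))(t)\big)dt+\lambda\,dW_t .
\end{equation}
By symmetry, its solution is $X=\zeta$ for every $J$. This solution is linearly stable for every $J\geq 0$. Indeed, (H3) and the maximum principle give $\Re\hat\nu\le0$ on $\{\Re z\ge0\}$, so the characteristic equation $1+z=J\,\E[S'(X)]\,\hat\nu(z)$ has no root there.

To describe the new limit, put $B=A-\nu$ and
\[
(\K f)(t)=\mathbf 1_{t>0}\int_0^te^{-(t-s)}f(s)\,ds .
\]
Given a random signal $U$, let $\xi[U]$ denote a centered Gaussian process on $t\ge0$ with
\[
\E\big[\xi[U](t)\,\xi[U](s)\big]=\E\big[(B*U)(t)\,(B*U)(s)\big],\qquad B\text{ independent of }U .
\]
The mean-field equation is the following identity in law, in which the two terms on the right are independent:
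\begin{equation}\label{eq:MF}
\bar X=\zeta+g\,\K\,\xi[S(\bar X)] .
\end{equation}
In examples (E1) and (E2), writing $K(t,s)=\E S(\bar X_t)S(\bar X_s)$, the field has covariance
\[
\int K(t-r,s-r)\,\eta(dr)-\iint K(t-r,s-r')\,\eta(dr)\eta(dr').
\]
This covariance vanishes when all delays are equal.

\section{Well-posedness of the mean-field equation}

For $\beta>-1$ and $T\le\infty$, set
\[
\|f\|_{\beta,T}^2=\int_{-\tau}^Te^{-2\beta t}f(t)^2dt,\qquad \tn{U}_{\beta,T}^2=\E\|U\|_{\beta,T}^2 .
\]
Let $\W_{\beta,T}$ be the corresponding quadratic Wasserstein distance between laws. We omit $T$ when $T=\infty$. The gain of the disorder is measured by
\begin{equation}\label{eq:gain}
\G_\beta(\omega)=g^2\,\frac{\E|\hat B(\beta+i\omega)|^2}{|1+\beta+i\omega|^2},\qquad \rho(\beta)^2=\max_\omega\G_\beta(\omega),\qquad
\frac1{g_c^2}=\max_\omega\frac{\E|\hat B(i\omega)|^2}{1+\omega^2}.
\end{equation}
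The function $\rho$ is continuous, and $\rho(0)=g/g_c$. We have $g_c<\infty$ unless $B=0$ almost surely.

\begin{lemma}\label{lem:field}
\begin{itemize}
\item[(i)] If $\beta\ge0$, then $\tn{g\K\xi[U]}_{\beta,T}\le \frac{2Lg}{1+\beta}\tn U_{\beta,T}$.
\item[(ii)] If $U$ vanishes on $[-\tau,0]$, then $\tn{g\K\xi[U]}_{\beta,T}\le\rho(\beta)\tn U_{\beta,T}$. If also $\tn U_\beta<\infty$, then
\[
\E\big|\widehat{g\K\xi[U]}(\beta+i\omega)\big|^2=\G_\beta(\omega)\,\E|\hat U(\beta+i\omega)|^2 .
\]
\item[(iii)] Given a pair $(U,U')$, the fields $\xi[U]$ and $\xi[U']$ can be coupled so that their difference has the law of $\xi[U-U']$.
\end{itemize}
\end{lemma}

\begin{proof}
The processes $\K\xi[U]$ and $\K(B*U)$ have the same second moments. Statement (i) is then Young's inequality, and (ii) is Plancherel's identity applied to $U\mathbf 1_{t\le T}$. For (iii), take a jointly Gaussian pair with the second moments of $(B*U,B*U')$.
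\end{proof}

We shall also need a linear equation. Let $O_t=\mathbf 1_{t>0}\int_0^te^{-(t-s)}dW_s$, and let $R$ be a process with $|R|\le1$. Consider
\begin{equation}\label{eq:lin}
V=\lambda O+g\,\K\,\xi[RV],
\end{equation}
where $R$ is independent of $V$ and the two terms on the right are independent.

\begin{theorem}\label{thm:wp}
Each of the equations~\eqref{eq:MF} and~\eqref{eq:lin} has a unique solution in law among locally square-integrable processes. This solution is a centered Gaussian process, and it is the limit of the Picard iteration on every bounded time interval.
\end{theorem}

\begin{proof}
Fix $T<\infty$ and take $\beta\geq0$ with $1+\beta>2Lg$. Since $S$ is $1$-Lipschitz and $|R|\le1$, parts (i) and (iii) of Lemma~\ref{lem:field} show that each right-hand side is a strict contraction for $\W_{\beta,T}$. Its values are centered Gaussian laws. The fixed points for different $T$ are consistent, by causality and uniqueness.
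\end{proof}

\section{Convergence results}

\begin{theorem}\label{thm:conv}
Assume (H1)--(H4). For every $T<\infty$, the empirical measure $\frac1N\sum_i\delta_{X^i}$ on $C([-\tau,T])$ converges in probability to the law of the solution $\bar X$ of~\eqref{eq:MF}.
\end{theorem}

By exchangeability, propagation of chaos follows~\cite[Proposition 2.2]{Szn}. The convergence of the empirical measure is also quenched: by Markov's inequality, the conditional probability of a deviation given the synapses tends to zero in probability.

For $g=0$ the limit is the solution $\zeta$ of~\eqref{eq:avg}. Suppose instead that $g>0$, $\lambda>0$ and $g_c<\infty$. Then $S(\bar X)$ has a nonzero component along the Brownian motion, so the field is nonzero and $\bar X$ differs from $\zeta$. In this sense, the averaged equation holds exactly in the range $J_N=o(\sqrt N)$.

For $x\in\R^N$ we write $\av x=\frac1N\sum_ix_i$ and $|x|^2=\av{x^2}$. Norms of $\R^N$-valued functions use this normalization. Define
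\[
(\B f)_i=\frac{g_N}{\sqrt N}\sum_jB_{ij}*f_j\quad\text{on }t\geq0,\qquad B_{ij}=A_{ij}-\nu .
\]
The network splits into a disordered part and a part $u$ that is common to all neurons:
\begin{equation}\label{eq:split}
X^i=\zeta^i+\K F^i+u,\qquad F=\B S(X),\qquad u=J_N\K(\nu*m),\qquad m=\av{S(X)} .
\end{equation}
We first study the network without $u$, and then show that $u$ tends to zero.

We use the Sobolev space $H^{1/4}$ on a bounded time interval. It embeds compactly in $L^2$. It is preserved by composition with $S$ and by convolution with a finite measure. Extension by zero and multiplication by the indicator of an interval are bounded on it, uniformly in that interval. By (H4), $\E\|\zeta\|_{H^{1/4}}^2<\infty$.

\begin{lemma}\label{lem:op}
There are constants $\beta\ge0$ and $C_0\le(1+\beta)/2$ such that, with probability tending to one, the following hold for all $t\le T$ and all $f$, where $\|\cdot\|_t=\|\cdot\|_{\beta,t}$:
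\begin{itemize}
\item[(a)] $\|\K\B f\|_t\le\frac12\|f\|_t$ if $f$ vanishes on $[-\tau,0]$;
\item[(b)] $\|\B f\|_t\le C_0\|f\|_t+CN^{-1}\|f\|_{H^{1/4}}$.
\end{itemize}
The same is true of the restriction of $\B$ to the indices $i,j\ge3$, on an event that depends only on those synapses.
\end{lemma}

\begin{proof}
For $\Re z\ge0$, the entries $\hat B_{ij}(z)$ are independent, centered and bounded by $2L$. Such a matrix has norm at most $CL\sqrt N$ with probability at least $1-4e^{-N}$~\cite[Theorem 4.4.5]{Ver}. The entries are also $2L\tau$-Lipschitz in $z$. Take a union bound over a grid of mesh $1/N$. With probability tending to one, the symbol of $\B$ at $\beta+i\omega$ has norm at most $C_0$ for all $|\omega|\le N^6$, where $C_0$ does not depend on $\beta$. Choose $\beta$ with $C_0\le(1+\beta)/2$. At all frequencies the symbol has norm at most $C\sqrt N$.

Now apply Plancherel's identity to $e^{-\beta s}f(s)\mathbf 1_{s\le t}$. In (a), the factor $(1+\beta+i\omega)^{-1}$ makes the frequencies $|\omega|>N^6$ harmless. In (b), these frequencies carry an $L^2$ norm at most $CN^{-3/2}\|f\|_{H^{1/4}}$.
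\end{proof}

All inputs in~\eqref{eq:split} are bounded by $C\sqrt N$. Hence $\|S(X)\|_{H^{1/4}}/\sqrt N$ is bounded in probability, and the last term in (b) tends to zero for $f=S(X)$. The same applies to the auxiliary networks below.

\subsection{Propagation of chaos for the centered network}

Let $Z$ solve
\[
Z^i=\zeta^i+\K\Phi^i,\qquad \Phi=\B S(Z).
\]
By Lemma~\ref{lem:op}(b), $\|\Phi\|_T$ is bounded in probability.

\begin{proposition}\label{prop:centered}
The empirical measure $\mu_N$ of the pairs $(\zeta^i,\Phi^i)$, on $C([-\tau,T])\times L^2(0,T)$, converges in probability to the law of the independent pair $(\zeta,g\,\xi[S(\bar X)])$.
\end{proposition}

\begin{proof}
\emph{Clamping two neurons.} Let $\mathcal F$ be the $\sigma$-field generated by the $\zeta^i$ and the rows $(A_{ij})_j$ with $i\ge3$. For $v=(v_1,v_2)\in L^2(-\tau,T)^2$, let $(z^j[v])_{j\ge3}$ solve the centered equations with the outputs $S(Z^1),S(Z^2)$ replaced by $v_1,v_2$. This solution is $\mathcal F$-measurable. We work on the $\mathcal F$-measurable event of Lemma~\ref{lem:op}.

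Changing $v$ to $v'$ changes the direct input of each neuron by at most $CN^{-1/2}\|v-v'\|$. Lemma~\ref{lem:op}(a) therefore gives
\begin{equation}\label{eq:cav}
\sum_{j\ge3}\|z^j[v]-z^j[v']\|^2\le C\|v-v'\|^2 ,
\end{equation}
where all norms are $L^2$ norms in time. For $i=1,2$, put
\[
I_i[v]=\frac{g_N}{\sqrt N}\sum_{j\ge3}B_{ij}*S(z^j[v]).
\]
The $B_{ij}$ in this sum are centered, mutually independent, and independent of $\mathcal F$. Using~\eqref{eq:cav}, first with the Cauchy--Schwarz inequality and then with orthogonality, we get
\begin{equation}\label{eq:twobounds}
\|I_i[v]-I_i[v']\|\le C\|v-v'\|,\qquad \E\big[\|I_i[v]-I_i[0]\|^2\,\big|\,\mathcal F\big]\le \frac CN\|v\|^2 .
\end{equation}
A finite net now shows that $I_i[v]-I_i[0]\to0$ in probability, uniformly for $v$ in any fixed compact set.

By orthogonality again,
\[
\E\big[\|I_i[0]\|_{H^{1/4}}^2\,\big|\,\mathcal F\big]\le \frac CN\sum_{j\ge3}\|S(z^j[0])\|_{H^{1/4}}^2 .
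\]
The right-hand side is bounded in probability, by Lemma~\ref{lem:op}(b). So $I_i[0]$ is tight in $L^2$.

Take $v^*=(S(Z^1),S(Z^2))$, which is bounded. Then $Z^j=z^j[v^*]$ for $j\ge3$, and $\Phi^i=I_i[v^*]+O(N^{-1/2})$ for $i=1,2$. The first bound in~\eqref{eq:twobounds} shows that $\|\Phi^i\|$ is bounded in probability. Hence $v^*$ is bounded in probability in $H^{1/4}$, and so is tight in $L^2$. We conclude that
\begin{equation}\label{eq:cavfield}
\|\Phi^i-I_i[0]\|\to0\quad\text{in probability, for } i=1,2.
\end{equation}
In particular $(\zeta^1,\Phi^1)$ is tight. By exchangeability, so are the laws of $\mu_N$~\cite[Proposition 2.2]{Szn}.

\emph{Identification of the limit.} Fix $f\in L^2(0,T)$ and a bounded continuous function $\psi$. For a law $\mu$ of $(\zeta,\Phi)$, set
\[
s(\mu)=g^2\int\E\big(f,\,B*S(\zeta+\K\Phi)\big)_{L^2}^2\,d\mu ,
\]
where the expectation is over $B$. This functional is bounded and continuous.

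Given $\mathcal F$, the variables $\zeta^1,\zeta^2,I_1[0],I_2[0]$ are independent. Each $(f,I_i[0])_{L^2}$ is a sum of independent centered terms of size $O(N^{-1/2})$. By~\eqref{eq:cav}, its conditional variance is $s(\mu_N)+o(1)$. Put $\varphi(\zeta,\Phi)=\psi(\zeta)e^{i(f,\Phi)_{L^2}}$. The central limit theorem, \eqref{eq:cavfield} and exchangeability give
\[
\E\Big|\int\varphi\,d\mu_N-\E[\psi(\zeta)]\,e^{-s(\mu_N)/2}\Big|^2\to0 ,
\]
as one sees by expanding the square as an average over pairs of neurons.

Apply this to a countable determining family of pairs $(\psi,f)$. Almost surely, under any limit point of $\mu_N$, the field $\Phi$ is independent of $\zeta$ and has the law of $g\,\xi[S(\zeta+\K\Phi)]$. Thus $\zeta+\K\Phi$ solves~\eqref{eq:MF}, and Theorem~\ref{thm:wp} identifies the limit.
\end{proof}

\subsection{Control of the diverging mean interaction}

The equation for $u$ has gain $J_N$, so a direct Gronwall estimate is useless. We use the sign condition (H3) instead.

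\begin{proposition}\label{prop:mean}
In probability, $\sup_{t\le T}|u(t)|\to0$ and $\|F-\Phi\|_T\to0$.
\end{proposition}

\begin{proof}
We work on an event of probability arbitrarily close to one, on which the quantities already shown to be bounded in probability are bounded. Constants may depend on this event. The symbol $o(1)$ denotes terms that tend to zero in probability, uniformly in time.

Put $Y=\zeta+\K F$, so that $X^i=Y^i+u$. Lemma~\ref{lem:op}(b) gives
\[
\|F-\Phi\|_t\le C_0\big(\|Y-Z\|_t+\|u\|_t\big)+o(1).
\]
Since $Y-Z=\K(F-\Phi)$ and $C_0/(1+\beta)\le1/2$, we obtain
\begin{equation}\label{eq:FPhi}
\|F-\Phi\|_t+\sup_{s\le t}|Y_s-Z_s|\le C\|u\|_t+o(1).
\end{equation}
We consider times up to $T$ and up to the first time at which $|u|=1$. On this interval $|Y_t|$ is bounded, and $k=1+|F|+|\Phi|+|Y|+|Z|$ is bounded in $L^2(dt)$. Define
\[
m_0=\av{S(Y)},\qquad b=\av{S'(Y)(F-Y)+\tfrac{\lambda^2}2S''(Y)},
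\]
and define $m^\circ$, $b^\circ$ in the same way from $(Z,\Phi)$.

The functions $m^\circ\in C([-\tau,T])$ and $b^\circ\in L^2(0,T)$ are averages under $\mu_N$ of continuous odd maps of $(\zeta,\Phi)$ with at most linear growth. The second moments of $\mu_N$ are bounded in probability, and its limit is symmetric. So both functions tend to zero. Moreover,
\begin{equation}\label{eq:mb}
|m_0-m^\circ|\le|Y-Z|,\qquad |b-b^\circ|\le C|F-\Phi|+Ck\,|Y-Z| .
\end{equation}

\emph{Passivity.} Let $\tilde m=m\mathbf 1_{[-\tau,t]}$. By Plancherel's identity and (H3), $\int_\R\tilde m\,(\nu*\tilde m)\le0$. The part of this integral over $[-\tau,0]$ is at most $L\int_{-\tau}^0m^2$ in absolute value. On $[-\tau,0]$, $m$ is an average of independent centered variables, so $\E\int_{-\tau}^0m^2\le C/N$. Therefore
\[
J_N\int_0^tm\,(\nu*m)\le LJ_N\int_{-\tau}^0m^2=o(1).
\]
We have $u'=-u+J_N\,\nu*m$. Also $(m-m_0)u\ge0$, because $S$ is increasing. Hence
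\begin{equation}\label{eq:passive}
\int_0^tm\,u'\le\int_0^t|m_0u|+o(1).
\end{equation}

\emph{Energy estimate.} Let $P$ be a primitive of $S$, and put $\Psi=\av{P(Y+u)-P(Y)}$, so that $\Psi(0)=0$. It\^o's formula gives
\[
d\Psi=m\,u'\,dt+\av{(S(X)-S(Y))(F-Y)+\tfrac{\lambda^2}{2}(S'(X)-S'(Y))}\,dt+dM .
\]
The martingale $M$ has quadratic variation $O(1/N)$, so $M=o(1)$. By Taylor's formula, the bracketed average equals $ub+O(ku^2)$.

Since $|Y_t|$ is bounded, at least half of the $Y^i_t$ lie in a fixed compact interval. There, $S'$ is bounded below. Thus $\Psi\ge m_0u+cu^2$ for some $c>0$. Together with~\eqref{eq:passive}, this gives
\[
c\,u(t)^2\le|m_0(t)u(t)|+\int_0^t|u|\,(|m_0|+|b|)+C\int_0^tku^2+o(1).
\]
Insert~\eqref{eq:mb} and~\eqref{eq:FPhi}, and apply the Cauchy--Schwarz and Young inequalities. We obtain
\[
u(t)^2\le C\int_0^tk\,u^2+o(1).
\]
Gronwall's lemma gives $\sup u^2=o(1)$. In particular, $|u|$ does not reach $1$ before $T$, with probability tending to one. The second claim follows from~\eqref{eq:FPhi}.
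\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
By Proposition~\ref{prop:mean},
\[
\frac1N\sum_i\sup_{t\le T}|X^i_t-Z^i_t|^2\le2\sup_{t\le T}u(t)^2+C\|F-\Phi\|_T^2\to0
\]
in probability. By Proposition~\ref{prop:centered}, the empirical measure of the $Z^i$ converges to the law of $\bar X$.
\end{proof}

\section{Dynamics of the limit equation}

By Theorem~\ref{thm:conv}, the potentials at time $t$ are asymptotically distributed across the network as $\mathcal N(0,q(t))$, where $q(t)=\E\bar X_t^2$. The population average is zero, so $q$ measures asynchronous activity. We now show that its behavior changes at $g_c$.

\subsection{The transition}

\begin{theorem}\label{thm:transition}
\begin{itemize}
\item[(a)] Let $g<g_c$. Then
\[
\limsup_{T\to\infty}\frac1T\int_0^Tq(t)\,dt\le\frac{\lambda^2}{2(1-g/g_c)^2}.
\]
If $\lambda=0$, then $q(t)\to0$ exponentially fast.
\item[(b)] Let $g>g_c$. There are $c,\lambda_0>0$, independent of the initial history, with the following property. For $0<\lambda<\lambda_0$ and $\ell=\log(1/\lambda)$,
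\[
\max_{t_0\le t\le t_0+\ell^3}q(t)\ge c\,\ell^{-2}\qquad\text{for every }t_0\ge0 .
\]
\end{itemize}
\end{theorem}

Below $g_c$, the fluctuations are thus of the order of the noise. Above $g_c$, every solution returns forever to a level that exceeds any positive power of the noise.

\begin{proof}
(a) Split $S(\bar X)$ into its parts at negative and at positive times. The first part is bounded and has compact support. Lemma~\ref{lem:field}(ii) and $|S(x)|\le|x|$ give
\[
\tn{\bar X}_{\beta,T}\le\rho(\beta)\tn{\bar X}_{\beta,T}+\tn\zeta_{\beta,T}+C ,
\]
with $C$ independent of $T$. Taking $\beta=0$ proves the first claim.

If $\lambda=0$, choose $\beta\in(-1,0)$ with $\rho(\beta)<1$. Then $\tn{\bar X}_\beta<\infty$, and hence $\tn{\xi[S(\bar X)]}_\beta<\infty$. The Cauchy--Schwarz inequality in~\eqref{eq:MF} gives $q(t)\le Ce^{2\beta t}$.

(b) The map $z\mapsto g\hat B(z)/(1+z)$ is bounded and analytic on $\{\Re z\ge0\}$, with values in a Hilbert space of random variables. By the three-lines theorem, $\log\rho$ is convex on $[0,\infty)$. Moreover $\rho(0)>1$ and $\rho(\infty)=0$. So there is a unique $\chi>0$ with $\rho(\chi)=1$, and
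\begin{equation}\label{eq:gap}
1-\rho(\chi+\gamma)\ge c\gamma\qquad(0<\gamma\le1).
\end{equation}

\emph{Linear estimates.} For a deterministic function $a$ with values in $[0,1]$, let $V_a$ solve~\eqref{eq:lin} with $R=a$. Put $\beta=\chi+\gamma$. Independence and Lemma~\ref{lem:field}(ii) give $\tn{V_a}_{\beta,T}^2\le\rho(\beta)^2\tn{V_a}_{\beta,T}^2+C\lambda^2$ for every $T$. By~\eqref{eq:gap},
\begin{equation}\label{eq:upper}
\tn{V_a}_{\chi+\gamma}^2\le C\lambda^2/\gamma .
\end{equation}
For $a\equiv1$, the same lemma gives the exact formula
\[
\E|\hat V_1(\beta+i\omega)|^2=\frac{\lambda^2}{2\beta\,|1+\beta+i\omega|^2\,(1-\G_\beta(\omega))}.
\]
The function $\G_\beta(\omega)$ is smooth in both variables, and $\G_\chi$ attains its maximum $1$ at some $\omega_0$. Hence $1-\G_\beta(\omega)\le C\gamma$ for $|\omega-\omega_0|\le\sqrt\gamma$. It follows that $\tn{V_1}_\beta^2\ge c\lambda^2\gamma^{-1/2}$.

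Write $aV_a-V_1=a(V_a-V_1)+(a-1)V_1$. Parts (ii) and (iii) of Lemma~\ref{lem:field} give
\[
\W_\beta(V_a,V_1)\le\rho(\beta)\big(\W_\beta(V_a,V_1)+\|1-a\|_\infty\tn{V_1}_\beta\big).
\]
By~\eqref{eq:gap}, there are therefore constants $c_1,c_2>0$ such that
\begin{equation}\label{eq:lower}
\|1-a\|_\infty\le c_1\gamma\quad\Longrightarrow\quad\tn{V_a}_{\chi+\gamma}^2\ge c_2\lambda^2\gamma^{-1/2}.
\end{equation}

\emph{Comparison with the nonlinear equation.} Put $T=\ell^3$. Let $a(t)=\E S'(\bar X_{t_0+t})$ for $t\le T$, and $a(t)=1$ afterwards. We claim that
\begin{equation}\label{eq:dom}
\E V_a(t)^2\le q(t_0+t)\qquad(0\le t\le T).
\end{equation}
Order covariance kernels by positive semidefiniteness. Gaussian integration by parts shows that $S(\bar X_t)-\E[S'(\bar X_t)]\bar X_t$ is orthogonal to every $\bar X_s$. So the covariance of $S(\bar X)$ dominates that of $\E[S'(\bar X)]\bar X$. The covariance of $\zeta$ dominates that of $\lambda O(\cdot-t_0)$. Finally, the map taking the second moments of $U$ to those of $\K\xi[U]$ preserves the order.

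By induction, the covariance of $\bar X$ up to time $t_0+T$ dominates that of every Picard iterate for $V_a$, started from zero and shifted by $t_0$. Passing to the limit proves~\eqref{eq:dom}.

\emph{Conclusion.} Let $\gamma=\theta\ell^{-2}$, where $\theta\in(0,1)$ will be chosen below. By (H1), $1-a(t)\le C_1q(t_0+t)$ on $[0,T]$. Suppose that $q\le c_1\gamma/C_1$ on $[t_0,t_0+T]$. Then~\eqref{eq:lower} gives
\[
\tn{V_a}_{\chi+\gamma}^2\ge c_2\lambda^2\ell/\sqrt\theta .
\]
We bound the same integral from above by splitting it at $T_1=\ell/\chi$ and at $T$.
\begin{itemize}
\item On $[0,T_1]$ it is at most $e^2\tn{V_a}_{\chi+1/T_1}^2\le C\lambda^2\ell$, by~\eqref{eq:upper}.
\item On $[T_1,T]$ it is at most $Ce^{-2\chi T_1}=C\lambda^2$, by~\eqref{eq:dom}.
\item On $[T,\infty)$ it is at most $e^{-\gamma T}\tn{V_a}_{\chi+\gamma/2}^2\le C\lambda^{2+\theta}\ell^2/\theta$.
\end{itemize}
The constants $C$ do not depend on $\theta$. Taking $\theta$ small, and then $\lambda$ small, gives a contradiction.
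\end{proof}

\subsection{Stationary chaotic solutions}

We now set $\lambda=0$ and write $\G=\G_0$. Let $X$ be a centered stationary Gaussian process on $\R$, with covariance $\Gamma(r)=\int e^{i\omega r}\sigma(d\omega)$ and variance $q=\Gamma(0)$. By Mehler's formula, $S(X)$ has covariance $Q_q(\Gamma)$ and spectral measure $\sigma_S$, where
\[
Q_q(x)=\sum_{k\text{ odd}}h_k(q)\,x^k,\qquad \sigma_S=\sum_{k\text{ odd}}h_k(q)\,\sigma^{*k}.
\]
Here $h_k(q)\ge0$ and $h_1(q)=(\E S'(X_0))^2$. If $q>0$, then $h_k(q)>0$ for some $k\ge3$, because $S$ is not linear.

We call $X$ a \emph{stationary solution} if it solves~\eqref{eq:MF} with the initial time sent to $-\infty$. This means that
\begin{equation}\label{eq:stat}
\sigma=\G\,\sigma_S,\qquad\text{or equivalently}\qquad \Gamma=G*Q_q(\Gamma).
\end{equation}
The kernel $G$ has Fourier transform $\G$. It is the convolution of $\frac{g^2}2e^{-|r|}$ with a compactly supported finite signed measure, so $|G(r)|\le Ce^{-|r|}$.

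Sensitivity to perturbations is measured as in~\cite{SCS,SGH}, by comparing two copies of the network with the same synapses. Give the second copy an infinitesimal extra noise from time $0$, and linearize the mean-field equations of the pair. The rescaled difference of the two copies satisfies~\eqref{eq:lin} with $R=S'(X)$:
\begin{equation}\label{eq:tangent}
V=O+g\,\K\,\xi[S'(X)V].
\end{equation}
We define the Lyapunov exponent of $X$ by $\Lambda=\limsup_{t\to\infty}\frac1{2t}\log\E V_t^2$.

\begin{theorem}\label{thm:chaos}
\begin{itemize}
\item[(a)] If $g\le g_c$, the only stationary solution is $X=0$.
\item[(b)] If $g>g_c$, there is a nonzero stationary solution whose spectral measure has no atoms. Its variance satisfies $\E S'(X_0)\le g_c/g$.
\item[(c)] Every nonzero stationary solution whose spectral measure has no atoms has $\Lambda>0$.
\end{itemize}
\end{theorem}

A stationary Gaussian process is ergodic exactly when its spectral measure has no atoms~\cite{CFS}. The solution in (b) is therefore ergodic, and it has no frozen, periodic or quasi-periodic component.

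We shall use the following form of Schur's test.

\begin{lemma}\label{lem:schur}
Let $H\ge0$ be a bounded function and $\pi$ a finite even positive measure. Suppose that $w\ge0$ is finite almost everywhere, is positive on $\{H>0\}$, and satisfies $w\ge H\,(\pi*w)$. Then the operator $f\mapsto\sqrt H\,\big(\pi*(\sqrt Hf)\big)$ has norm at most one on $L^2(\R)$.
\end{lemma}

\begin{proof}
When $H(\omega)$ and $H(\omega')$ are positive,
\[
2\sqrt{H(\omega)H(\omega')}\,|f(\omega)f(\omega')|\le|f(\omega)|^2\frac{H(\omega)w(\omega')}{w(\omega)}+|f(\omega')|^2\frac{H(\omega')w(\omega)}{w(\omega')}.
\]
Put $\omega'=\omega-s$ and integrate against $d\omega\,\pi(ds)$. Each term on the right contributes at most $\|f\|^2$. The operator is self-adjoint, so the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chaos}]
(a) If $q>0$, then~\eqref{eq:stat} gives $q\le(g/g_c)^2\,\E S(X_0)^2<q$, which is impossible.

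(b) \emph{Damped solutions.} Let $P_\varepsilon$ be the Cauchy density whose Fourier transform is $e^{-\varepsilon|r|}$. For $0<\varepsilon\le1$, consider the map
\[
\sigma\longmapsto\G\,\big(P_\varepsilon*\sigma_S+\varepsilon P_1\big)\,d\omega
\]
on even finite positive measures. It is weakly continuous, because $Q_q(x)$ is continuous on $\{|x|\le q\}$. Since $S$ is bounded and $\G(\omega)\le C/(1+\omega^2)$, its values satisfy $\int(1+\omega^2)\,d\sigma\le C$, uniformly in $\varepsilon$. This bound defines a convex, weakly compact set. The Schauder--Tychonoff theorem gives a fixed point $\sigma_\varepsilon$, with variance $q_\varepsilon$ and covariance $\Gamma_\varepsilon$. Along a sequence $\varepsilon\to0$, the $\sigma_\varepsilon$ converge weakly to a solution $\sigma$ of~\eqref{eq:stat}.

\emph{The limit is nonzero.} The density $w$ of $\sigma_\varepsilon$ is positive on $\{\G>0\}$ and satisfies $w\ge h_1(q_\varepsilon)\,\G\,(P_\varepsilon*w)$. Apply Lemma~\ref{lem:schur} and let $\varepsilon\to0$. We get $h_1(q)\int\G f^2\le\int f^2$ for every continuous $f$ with compact support. Thus $h_1(q)\,(g/g_c)^2\le1$. This is the stated bound, and it forces $q>0$.

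\emph{The limit has no atoms.} Put $p(\omega)=\sigma(\{\omega\})$, and suppose that $p(\omega_*)>0$. Choose a continuous function $0\le\psi\le1$ with $\psi(\omega_*)=1$ and $\int\psi\,d\sigma\le1.1\,p(\omega_*)$. Consider
\[
r\longmapsto\Big|\int\psi(\omega)\,e^{i\omega r}\,\sigma_\varepsilon(d\omega)\Big| .
\]
This function is continuous. For small $\varepsilon$ it exceeds $p(\omega_*)/2$ at $r=0$. It tends to zero at infinity, since $\sigma_\varepsilon$ has a density. So it equals $p(\omega_*)/2$ at some $r_\varepsilon\geq0$.

Along a subsequence, $e^{-\varepsilon r_\varepsilon}\to\theta\in[0,1]$, and the measures $e^{i\omega r_\varepsilon}\sigma_\varepsilon$ converge weakly to $\phi\,\sigma$, where $|\phi|\le1$ and $\phi(-\omega)=\overline{\phi(\omega)}$. By the choice of $\psi$ and $r_\varepsilon$,
\begin{equation}\label{eq:mid}
0.4\le|\phi(\omega_*)|\le0.6 .
\end{equation}
In the time domain, the damped equation reads
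\[
\Gamma_\varepsilon=G*\big(e^{-\varepsilon|\cdot|}\,Q_{q_\varepsilon}(\Gamma_\varepsilon)+\varepsilon e^{-|\cdot|}\big).
\]
Shift it by $r_\varepsilon$ and pass to the limit by dominated convergence. This gives
\begin{equation}\label{eq:shifted}
\phi\,\sigma=\theta\,\G\sum_kh_k\,(\phi\,\sigma)^{*k}.
\end{equation}

The atomic part of a convolution is the convolution of the atomic parts. Put $p_S=\sum_kh_kp^{*k}$, so that $p=\G p_S$ by~\eqref{eq:stat}. Let $y=|\phi|$. At each atom of $\sigma$ we have $\G>0$, and~\eqref{eq:shifted} gives $y\,p_S\le\sum_kh_k(yp)^{*k}$. Multiply by $yp$ and sum over the atoms. Since $y$ and $p$ are even,
\begin{align*}
\sum_\omega y^2p\,p_S&\le\sum_kh_k\sum_{\omega_0+\dots+\omega_k=0}\ \prod_{j=0}^ky(\omega_j)\,p(\omega_j)\\
&\le\sum_kh_k\sum_{\omega_0+\dots+\omega_k=0}y(\omega_0)^{k+1}\prod_{j=0}^kp(\omega_j)\ \le\ \sum_\omega y^2p\,p_S .
\end{align*}
The second step uses the arithmetic--geometric mean inequality and symmetry in the $\omega_j$. The third uses $y\le1$.

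All these sums are finite, so equality holds throughout. Take an odd $k\ge3$ with $h_k>0$, and the tuple $(\omega_*,-\omega_*,\dots,\omega_*,-\omega_*)$. Equality in the last step gives $y(\omega_*)^{k+1}=y(\omega_*)^2$. Hence $y(\omega_*)\in\{0,1\}$, which contradicts~\eqref{eq:mid}.

(c) Let
\[
M(r)=\E S'(X_0)S'(X_r)=Q_q'(\Gamma(r)),
\]
and let $\pi$ be its spectral measure. Note that $0<M\le1$. Suppose that $\Lambda\le0$. Then $\tn V_\beta<\infty$ for every $\beta>0$. By~\eqref{eq:tangent} and Lemma~\ref{lem:field}(ii), the function $w(\omega)=\E|\hat V(\beta+i\omega)|^2$ satisfies
\[
w=\G_\beta\,(\pi*w)+\frac1{2\beta\,|1+\beta+i\omega|^2}.
\]
Apply Lemma~\ref{lem:schur} with $H=\G_\beta$ and let $\beta\to0$. The operator $\sqrt\G\,(\pi*\sqrt\G\,\cdot)$ has norm at most one. Testing it on $\sqrt\G\hat f$ and returning to the time domain, we find
\begin{equation}\label{eq:quad}
\int(G*f)\,\big(M\,(G*f)-f\big)\,dr\le0\qquad\text{for all real }f\in L^2(\R).
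\end{equation}

For $n\ge2$, put $e_n(r)=e^{-|r|/n}$ and take $f=e_nQ_q(\Gamma)$. We have $|Q_q(\Gamma)|\le|\Gamma|$ and
\[
|e_n(r)-e_n(r-s)|\le(e^{|s|/n}-1)\,e_n(r-s).
\]
By~\eqref{eq:stat} and the decay of $G$, it follows that $\|G*f-e_n\Gamma\|_{L^2}\le\frac Cn\|e_n\Gamma\|_{L^2}$. Hence~\eqref{eq:quad} implies
\[
\int e_n^2\,\Gamma\,\big(M\Gamma-Q_q(\Gamma)\big)\,dr\le\frac Cn\int e_n^2\,\Gamma^2\,dr
=C\iint\frac{4\,\sigma(d\omega)\,\sigma(d\omega')}{4+n^2(\omega-\omega')^2}.
\]
The right-hand side tends to zero as $n\to\infty$, because $\sigma$ has no atoms. On the left,
\[
\Gamma\,\big(M\Gamma-Q_q(\Gamma)\big)=\sum_{k\text{ odd}}(k-1)\,h_k\,\Gamma^{k+1}.
\]
This function is continuous, nonnegative, and positive at $r=0$. So the left-hand side is positive and increases with $n$. This contradiction proves that $\Lambda>0$.
\end{proof}

\subsection{The role of the dispersion of delays}

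In examples (E1) and (E2) we have $B=\pm(\delta_D-\eta)$, and so
\[
\frac1{g_c^2}=\max_\omega\frac{1-|\hat\eta(i\omega)|^2}{1+\omega^2}.
\]
The gain vanishes at $\omega=0$, so the instability occurs at a nonzero frequency. The reason is that a constant signal does not feel the delays. For the same reason, an equilibrium of the noiseless finite network has equal coordinates, and by (H3) it must be $0$. Unlike random weights, random delays cannot create static differences between neurons.

\begin{proposition}\label{prop:disp}
Let $D=r_0+\delta D_0$, where $D_0$ has a compactly supported density and standard deviation $s$. Then $g_c$ does not depend on $r_0$, and it is a continuous, strictly decreasing function of $\delta>0$. Moreover, $g_c\sim1/(s\delta)$ as $\delta\to0$, and $g_c\to1$ as $\delta\to\infty$.
\end{proposition}

\begin{proof}
Let $\psi(x)=1-|\E e^{-ixD_0}|^2$. Then
\[
g_c^{-2}=\max_x\frac{\delta^2\psi(x)}{\delta^2+x^2},
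\]
and the maximum is attained at some $x\ne0$. This gives continuity and strict monotonicity. The two limits follow from $\psi(x)\le\min(1,s^2x^2)$, from $\psi(x)\sim s^2x^2$ at zero, and from $\psi(x)\to1$ at infinity.
\end{proof}

For every $g>1$ there is thus a unique critical dispersion, beyond which the chaotic solution exists. We spell this out for the three delay laws studied in~\cite{T12}.

\paragraph{Constant delays.} Here $g_c=\infty$. In the setting (E2), the averaged equation is correct for every finite $g$, whatever the common delay.

\paragraph{Uniform delays.} In the setting (E2), with delays uniform on an interval of length $\delta$,
\[
\frac1{g_c^2}=\max_\omega\frac1{1+\omega^2}\Big(1-\frac{\sin^2(\omega\delta/2)}{(\omega\delta/2)^2}\Big).
\]
The position of the interval plays no role, and $g_c\sim\sqrt{12}/\delta$ for small $\delta$.

\paragraph{Distances in an interval.} The distance between two uniform points of $[0,a]$ has density $2/a-2r/a^2$. This law satisfies
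\[
\Re\hat\eta(i\omega)=\frac{2(1-\cos\omega a)}{(\omega a)^2}\ge0 .
\]
A purely inhibitory network whose delays are drawn independently from it is therefore of type (E1). Its averaged equation is stable for all $J$ and all $a$. Yet for every $g>1$, the true limit has a chaotic stationary solution as soon as $a$ exceeds a critical size.

\section{Conclusion}

Heterogeneous delays act on a large network in two ways. Their law smooths the mean interaction, which is the effect described by equations with distributed delays. Their fluctuations around that law act as quenched disorder. We have shown that the second effect is negligible for $J=o(\sqrt N)$ and of order one for $J\sim g\sqrt N$, the scaling of balanced networks. At that scale, delays alone generate the Gaussian field and the chaotic state usually attributed to random weights. Increasing their dispersion then lowers the threshold for chaos.

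Several questions remain open. Theorem~\ref{thm:conv} holds on bounded time intervals, and Theorems~\ref{thm:transition} and~\ref{thm:chaos} concern the limit equation. We have not proved that a network of fixed size is chaotic for all time. Nor have we proved that the ergodic stationary solution is unique, or that it attracts other solutions. We expect that the logarithms in Theorem~\ref{thm:transition}(b) can be removed. Finally, our delays are independent across synapses. Delays that are symmetric, or determined by the positions of the neurons, are correlated and would require a different analysis.

\end{document}
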